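\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Root growth with re-grafting on transitive graphs]{Rayleigh processes and root growth with re-grafting on vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Aldous--Broder chain is a Markov chain on rooted subtrees of a graph whose equilibrium is the uniform spanning tree. On complete graphs, and on tori of dimension at least five, it is known to re-scale to root growth with re-grafting, while the height of its starting vertex re-scales to the Rayleigh process. We determine all sequences of vertex-transitive graphs of bounded degree for which this happens: it does so if and only if the relaxation time of the random walk is negligible compared with the intersection time of two independent walks. Under this condition the stationary chain also converges, and the uniform spanning tree converges to the Brownian continuum random tree in the Gromov--Hausdorff--Prokhorov sense. The four-dimensional torus is included. For unbounded degrees we show that the criterion fails, and we give a stronger spectral condition that suffices.
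\end{abstract}
\maketitle
\tableofcontents

\section{Motivation and background}

Evans, Pitman and Winter \cite{EPW} constructed a Markov process $X$, called {\em root growth with re-grafting}, on the space $\mathbf T^{\mathrm{root}}$ of rooted compact $\R$-trees with the rooted Gromov--Hausdorff distance. Its equilibrium is the Brownian {\em continuum random tree} (CRT) of Aldous \cite{Ald1,Ald3}, coded by twice a standard excursion. Starting from the trivial tree, $X$ is built from a unit intensity Poisson process on $\{(t,x):0<x\le t\}$ as follows.
\begin{itemize}
\item The points of $X_t$ are labeled by $[0,t]$, and the root is $t$.
\item Between Poisson times, the edge at the root lengthens at unit speed.
\item At a Poisson point $(t,x)$, the subtree above $x$ is detached and glued to the root.
\end{itemize}
The height $R_t$ of the point $0$ is the {\em Rayleigh process}. It rises at unit speed and, at rate $R_t$, falls to a uniform point of $[0,R_t]$.

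By \cite[Proposition 7.1]{EPW}, $X$ is the scaling limit of the Aldous--Broder chain on the complete graph. Our subject is the question of which other graphs have the same limit.

The closest earlier result is that of Angtuncio Hern\'andez, Berzunza Ojeda and Winter \cite{ABW}. They prove convergence from the trivial tree on regular graphs with $N$ vertices in a ``transient regime''. This requires that the mixing time is $o(\sqrt N/\log^2N)$, and that two walks from the same point have a bounded expected number of intersections before mixing. The tori $\Z_n^d$ qualify when $d\ge5$. For transitive graphs under similar assumptions, Peres and Revelle \cite{PR} had obtained the CRT as the finite-dimensional limit of the uniform spanning tree, and Archer, Nachmias and Shalev \cite{ANS} upgraded this to Gromov--Hausdorff--Prokhorov convergence.

These hypotheses fail on $\Z_n^4$, where loop-erasure removes all but a vanishing fraction of the walk. There Schweinsberg proved finite-dimensional convergence of the spanning tree \cite{Sch09} and convergence to the Rayleigh process \cite{Sch08}; the latter paper also treats transitive graphs in the transient regime. Neither result controls the whole tree or its diameter. See \cite{HS,Liu} for the spanning tree of the infinite lattice $\Z^4$, and \cite{Cai} for a lower bound on the mean distance that is valid on every transitive graph.

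We dispense with transience. For transitive graphs of bounded degree we find a necessary and sufficient condition for convergence to $(X,R)$: the relaxation time must be of smaller order than the intersection time. The same condition gives convergence of the stationary chain and of the whole spanning tree.

Several tools are borrowed. The use of nearly independent time blocks, and of a small killing rate, comes from \cite{PR,Sch08,Sch09}. We use Lawler's last intersection argument \cite{Law}, the switching argument of Lyons, Peres and Schramm \cite{LPS}, and spectral embedding as in \cite{LOG}. Intersection estimates like those of Section~\ref{S:int} appear in \cite{PSSS}. Two further arguments take the place of transience and of lattice estimates. The first is a law of large numbers for loop-erased length, obtained by selecting a good scale for a subadditive quantity (Proposition~\ref{P:LLN}). The second is a bound, valid on every transitive graph, on how quickly Wilson's algorithm produces a set that is easy to hit (Lemma~\ref{L:step}).

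Section~\ref{S:results} states the results. Sections~\ref{S:int} and~\ref{S:length} contain the random walk estimates. We treat the chain started from one vertex in Section~\ref{S:trivial}, and the spanning tree and the stationary chain in Section~\ref{S:UST}. The criterion for bounded degree is proved in Section~\ref{S:bounded}, and Section~\ref{S:example} shows that it does not extend to arbitrary degree.

\section{The Aldous--Broder chain and its limits}\label{S:results}

Let $G=G_n$ be finite, connected, simple, vertex-transitive graphs with $N=N_n\to\infty$ vertices and degree $d=d_n$. We suppress $n$, and unspecified limits are taken as $n\to\infty$. Fix a vertex $o$. Let $P$ be the transition matrix of lazy simple random walk, and let $(S_i)_{i\in\Z}$ be the stationary walk. For an interval $I$ of integers, of length $|I|:=\max I-\min I$, we write $S[I]$ both for the path and for the set of its vertices. The chronological loop-erasure of a path $\omega$ is $\LE(\omega)$, and $|\LE(\omega)|$ is its number of edges.

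The {\em last-exit tree} of $S[i,j]$ has vertex set $S[i,j]$ and root $S_j$. The parent of any other vertex is the vertex to which the walk moved after its last visit there. Hence the ancestral line of $S_k$ is $\LE(S[k,j])$. Write $Y_j$ and $\bar Y_j$ for the last-exit trees of $S[0,j]$ and $S(-\infty,j]$. Then $Y$ is the Aldous--Broder chain started from a single vertex. The process $\bar Y$ is the stationary chain, and $\bar Y_0$ is a uniform spanning tree $\cT$ with an independent uniform root \cite[Chapter 4]{LP}. Let
\[
H_j:=|\LE(S[0,j])|
\]
be the height of the starting vertex in $Y_j$. We regard trees as $\R$-trees with edges of length one.

List the eigenvalues of $P$ other than $1$ as $\mu_j=1-1/\tau_j$, $2\le j\le N$, with $\tau_2\ge\dots\ge\tau_N\ge1$. Put
\[
\tau:=\tau_2,\qquad Q:=\sum_j\tau_j^2,\qquad \theta:=\sqrt Q,\qquad B:=Q/N .
\]
Thus $\tau$ is the relaxation time. By \cite{PSSS}, $\theta$ is comparable to the maximal expected time needed for the traces of two independent walks to meet. Since $\sum_j1/\tau_j=N/2$, Jensen's inequality gives $B\ge1$ for $N\ge3$.

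\begin{theorem}\label{T1}
Suppose that
\begin{equation}\label{L}
\sum_{j:\ \tau_j>\eps\sqrt N/B^2}\tau_j^2=o(Q)\qquad\text{for every }\eps>0 .
\end{equation}
Then there are $a=a_n\asymp\theta$ and $b=b_n$ for which the following hold.
\begin{itemize}
\item[(i)] The process $(b^{-1}Y_{\lfloor at\rfloor},b^{-1}H_{\lfloor at\rfloor})_{t\ge0}$ converges in law, in the Skorohod topology, to $(X,R)$ started from the trivial tree.
\item[(ii)] The tree $b^{-1}\cT$, with the uniform measure on its vertices, converges in law to the CRT in the Gromov--Hausdorff--Prokhorov topology.
\item[(iii)] The process $(b^{-1}\bar Y_{\lfloor at\rfloor})_{t\ge0}$ converges in law, in the Skorohod topology, to the stationary version of $X$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
If the degrees are bounded, then the following are equivalent.
\begin{itemize}
\item[(a)] $\tau=o(\theta)$.
\item[(b)] Condition \eqref{L} holds.
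\item[(c)] Conclusions (i)--(iii) of Theorem~\ref{T1} hold for some positive sequences $a,b$.
\item[(d)] For some positive sequences $a,b$, the process $(b^{-1}H_{\lfloor at\rfloor})_{t\ge0}$ converges in law, in the Skorohod topology, to the Rayleigh process started at $0$.
\end{itemize}
\end{theorem}

\begin{cor}
For the tori $\Z_n^k$ with $k$ fixed, the conclusions of Theorem~\ref{T1} hold if and only if $k\ge4$. When $k=4$ we have $a\asymp n^2(\log n)^{1/2}$ and $b\asymp n^2(\log n)^{1/6}$. In particular, the diameter of the uniform spanning tree of $\Z_n^4$, divided by $b$, converges in law to the diameter of the CRT.
\end{cor}

\begin{proof}
The $\tau_j$ are comparable to $n^2/|z|^2$ for nonzero $z\in\Z^k\cap(-n/2,n/2]^k$. So $Q/\tau^2$ is bounded for $k\le3$, has order $\log n$ for $k=4$, and has order $n^{k-4}$ for $k\ge5$. The order of $b$ follows by comparing (ii) with \cite[Theorem 1.1]{Sch09}, where distances between uniform points are shown to have order $n^2(\log n)^{1/6}$.
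\end{proof}

\noindent{\em Remark}\quad
On $\Z_n^4$ the sum in \eqref{L} is $O(n^4\log\log n)$, so Theorem~\ref{T1} applies directly. For any degrees, \eqref{L} holds when $B=O(1)$ and $\tau=o(\sqrt N)$. By \eqref{beta} below, this covers all the transitive graphs treated in \cite{ABW,ANS}. Since $B\le\tau^2$, it also holds whenever $\tau=o(N^{1/10})$. We do not treat the non-transitive regular graphs allowed in \cite{ABW}, and we do not claim that \eqref{L} is necessary for unbounded degrees.

\section{Intersections of two walks}\label{S:int}

This section does not use \eqref{L}. By transitivity, an automorphism-invariant function of the walk after a stopping time is independent of the past, and its law does not depend on that time. We use this without further comment.

The return probability $p_t:=P^t(o,o)=N^{-1}(1+\sum_j\mu_j^t)$ is nonincreasing. Positive semidefiniteness gives $|P^t(x,y)-N^{-1}|\le p_t-N^{-1}$, so that $P^t(x,y)\le p_t$. Set
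\begin{equation}\label{beta}
\beta_t:=\sum_{i,j=0}^tp_{i+j}=\frac1N\Big((t+1)^2+\sum_j\tau_j^2(1-\mu_j^{t+1})^2\Big).
\end{equation}
Then $\beta_{2t}\le4\beta_t$, and $\beta_t\le5B$ for $t\le\theta$.

\begin{lemma}\label{L:int}
Let $W,W'$ be independent walks. Either both start at $o$, in which case put $w(i,j):=p_{i+j}$, or both are stationary, in which case put $w(i,j):=1/N$. Let $I,I'\subset\Z_+$ be intervals of length at most $t$, and let $J$ count the pairs $(i,j)\in I\times I'$ with $W_i=W'_j$.
\begin{itemize}
\item[(i)] We have $\E J=\sum_{I\times I'}w$ and $\E J^2\le4\beta_t\E J$.
\item[(ii)] If $I_+,I'_+$ are obtained by extending $I,I'$ to the right by $u\le t$, then
\[
\PP\{J>0\}\le256\,\beta_t\beta_u^{-2}\sum_{I_+\times I'_+}w .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $k,l\ge0$ we have $\PP\{W_i=W'_j,\ W_{i+k}=W'_{j+l}\}=w(i,j)p_{k+l}$. It is enough to bound $\PP\{W_i=W'_{j+l},\ W_{i+k}=W'_j\}$ by the same quantity. The kernel $\Phi(x,y):=P^k(x,y)P^l(y,x)$ is invariant and has row sums $p_{k+l}$. For stationary walks the probability is therefore $p_{k+l}/N$. For walks from $o$ it is
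\[
(P^i\Phi P^j)(o,o)=N^{-1}\mathrm{tr}(\Phi P^{i+j})\le p_{i+j}p_{k+l}.
\]

(ii) Let $\cF_{i,j}$ be generated by $W[0,i]$ and $W'[0,j]$. Cairoli's inequality, that is, Doob's inequality applied in each index in turn (see \cite{Kho}), states that
\begin{equation}\label{Cairoli}
\E\Big[\sup_{i,j}\E[Z\mid\cF_{i,j}]^2\Big]\le16\,\E Z^2 .
\end{equation}
Let $Z$ count the intersections in $I_+\times I'_+$. If $(i,j)\in I\times I'$ and $W_i=W'_j$, then $\E[Z\mid\cF_{i,j}]\ge\beta_u$. Now apply (i) to $Z$.
\end{proof}

We also need a deterministic property of loop-erasure. Suppose that $\omega'$ starts where $\omega$ ends. Let $\eta=\LE(\omega)$, and let $\alpha$ be the least index with $\eta_\alpha\in\omega'$. Then
\begin{equation}\label{concat}
\LE(\omega\omega')=\eta[0,\alpha]\text{ followed by }\LE(\omega''),
\end{equation}
where $\omega''$ is the part of $\omega'$ from its last visit to $\eta_\alpha$ onwards.

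This leads to the switching argument of \cite{LPS}. Suppose that $W_i=W'_j$, and put $\eta=\LE(W[0,i])$. Continue the two walks from times $i$ and $j$, stopping both by the same rule. Let $\alpha,\alpha'$ be the least indices at which the two continuations visit $\eta$. Call $(i,j)$ {\em favorable} if $\alpha'\le\alpha$. By symmetry this has conditional probability at least $1/2$ given $\cF_{i,j}$. By \eqref{concat}, it implies that the continuation of $W'$ meets the loop-erasure of the continued $W$ at $\eta_{\alpha'}$. The Cauchy--Schwarz inequality and Lemma~\ref{L:int}(i) give
\begin{equation}\label{switch}
\PP\{I\times I'\text{ contains a favorable pair}\}\ge\frac{(\E J/2)^2}{\E J^2}\ge\frac{\E J}{16\beta_t}.
\end{equation}

\section{The length of the loop-erased walk}\label{S:length}

We assume \eqref{L} from here to the end of Section~\ref{S:UST}, and take $n$ large.

\subsection{Choice of scales}

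Choose $\eps_n\to0$ so slowly that \eqref{L} holds with $\eps=\eps_n$. The threshold $s_0:=\eps_n\sqrt N/B^2$ is then at least $1$. Either $\tau\le s_0$ or $\tau^2$ is a term of the sum in \eqref{L}, and so $\tau=o(\theta)$. The integer $s:=\lceil s_0/\sqrt{\eps_n}\rceil$ satisfies
\begin{equation}\label{s}
\zeta:=sB^2/\sqrt N\to0,\qquad \sum_j\tau_j^2\mu_j^s=o(Q),\qquad B/2\le\beta_s\le2B .
\end{equation}
Put $g:=\lceil\theta\max\{\zeta^{1/4},(\tau/\theta)^{1/5}\}\rceil$, so that $s=o(g)$ and $g=o(\theta)$. Since $e^{-x}\le6x^{-3}$,
\begin{equation}\label{mix}
Np_{\lfloor g/2\rfloor}-1\le CQ\tau/g^3\le C(g/\theta)^2 .
\end{equation}

By Lemma~\ref{L:int}(ii) with $u=s$, independent stationary walks satisfy
\begin{equation}\label{hit}
\PP\{W[I]\cap W'[I']\ne\emptyset\}\le C|I||I'|/Q,\qquad s\le|I|,|I'|\le\theta .
\end{equation}
A {\em long loop} is a pair of times $i<j$ with $S_i=S_j$ and $j-i>g$. We have
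\begin{equation}\label{long}
\PP\{\text{some long loop has one end in $I$ and the other in $I'$}\}\le C|I||I'|/Q
\end{equation}
whenever $|I|,|I'|\ge g$. To see this, cover both intervals by pieces of length $\lfloor g/4\rfloor$. Only pairs of pieces at distance at least $g/2$ matter. For each such pair, apply Lemma~\ref{L:int}(ii) and \eqref{mix} to the past and the future of $S$, viewed from a time between the pieces.

\subsection{Splitting times}

Call $c$ a {\em splitting time} if $S[c-g,c]\cap S[c+1,c+g]=\emptyset$. If $i\le c<j$ and $[i,j]$ contains no long loop, then $\LE(S[i,j])$ consists of $\LE(S[i,c])$, one edge, and $\LE(S[c+1,j])$.

\begin{lemma}\label{L:split}
A given time is a splitting time with probability at least $1/(8B)$. Moreover, if $r:=\lceil\zeta^{-1/4}sB\rceil$, then
\[
q:=\PP\{[0,r)\text{ contains no splitting time}\}\to0 .
\]
\end{lemma}

\begin{proof}
Let $W,W'$ be independent walks from $o$. Let $E$ be the event that all solutions of $W_i=W'_j$ in $[0,g+s]^2$ lie in $[0,s)^2$. By Lemma~\ref{L:int}(ii) and \eqref{s},
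\[
\PP(E^c)\le\delta:=CQ^{-1}\Big(g^2+\sum_j\tau_j^2\mu_j^s\Big)\to0 .
\]
Let $E_0$ be the event that the only solution in $[0,g]^2$ is $(0,0)$, and put
\[
\Gamma:=\{\PP(E_0\mid\cF_{s,s})\ge1-\delta^{1/4}\}.
\]

By \eqref{Cairoli}, with probability at least $1-16\sqrt\delta\ge1/2$ we have $\PP(E\mid\cF_{k,l})\ge1-\delta^{1/4}$ for all $k,l$. Consider the event that $(i,j)$ maximizes $i+j$ among the solutions in $[0,s)^2$. It belongs to $\cF_{i+s,j+s}$, and together with $E$ it implies $E_0$ for the walks shifted by $(i,j)$. So, with probability at least $1/2$, there is a solution in $[0,s)^2$ for which the shifted walks satisfy $\Gamma$. The Markov property gives $1/2\le\beta_s\PP(\Gamma)$, whence $\PP(\Gamma)\ge1/(4B)$ and $\PP(E_0)\ge1/(8B)$. Applied to the past and future of $S$, this is the first claim.

Now count the multiples of $2s$ in $[0,r)$ at which the past and future of $S$ satisfy $\Gamma$. This count $Z$ is binomial and $\E Z\to\infty$. The expected number of counted times that are not splitting times is at most $\delta^{1/4}\E Z$. Hence $q\le\PP\{Z<\E Z/2\}+2\delta^{1/4}\to0$.
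\end{proof}

\subsection{A law of large numbers}

Loop-erased length is not subadditive, so we work with
\[
\Lambda(I):=\max_{[i,j]\subseteq I}|\LE(S[i,j])|,\qquad \ell(t):=\E\Lambda[0,t].
\]
By \eqref{concat}, $\Lambda[i,k]\le\Lambda[i,j]+\Lambda[j,k]$. Also $1/2\le\ell(t)\le t$ for $t\ge1$. We claim that
\begin{equation}\label{tail}
\PP\{\Lambda[0,t]>4k\ell(t)\}\le2^{-k},\qquad k=1,2,\ldots
\end{equation}
Indeed, let $m=\lceil2\ell(t)\rceil\le4\ell(t)$ and $\sigma_0=0$, and let $\sigma_{i+1}$ be the first $j$ with $\Lambda[\sigma_i,j]=m$. The increments of $(\sigma_i)$ are i.i.d., and each is at most $t$ with probability at most $1/2$. If $\sigma_k>t$, then $\Lambda[0,t]\le km$. This proves \eqref{tail}.

Fix an integer $L=o(\theta)$ with $g=o(L)$ and $q\theta=o(L)$.

\begin{proposition}\label{P:LLN}
There is an integer $\rho=o(\theta B^{-1/6})$ such that $\kappa:=\ell(\rho)/\rho$ satisfies $\kappa\ge1/(8B)$, $\kappa L\to\infty$, and the following. There are identically distributed random variables $\Delta_k\ge0$ with $\E\Delta_k=o(\kappa L)$ such that
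\[
\kappa L-\Delta_k\le|\LE(S[I])|\le\Lambda(I)\le\kappa L+\Delta_k
\]
for every interval $I$ that contains no long loop and has its ends within $g$ of $kL$ and $(k+1)L$, respectively.
\end{proposition}

\begin{proof}
Choose integers $K\to\infty$ with $Kq\to0$ and $K\le\zeta^{-1/4}$. Then
\[
16KrB^{4/3}\le C\zeta^{1/2}\theta B^{-1/6}\le g .
\]
Counting splitting times shows that $\ell(t)\ge t/(8B)$ for $t\le g$. As $\ell(r)\le r$, it follows that $\ell(t)>(t/r)^{1/4}\ell(r)$ when $16rB^{4/3}<t\le g$. Consequently there is $\rho=rK^i\le16KrB^{4/3}$, with $i\ge1$, such that
\begin{equation}\label{goodscale}
\ell(\rho/K)\le K^{-1/4}\ell(\rho).
\end{equation}
The bounds on $\rho$ and $\kappa$ follow, and $\kappa L\ge L/(2\rho)\to\infty$.

Call an interval of length $\rho$ a {\em cell}, and divide it into $K$ subcells of length $\rho/K\ge r$. The cell is {\em good} if each subcell, with its right end removed, contains a splitting time. This fails with probability at most $Kq$. For a good cell, let $c,c'$ be the first and last of these splitting times and put $Z:=|\LE(S[c+1,c'+1])|$. For other cells put $Z:=0$.

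A cell contains no long loop. Split any subinterval of a good cell just after its first and last splitting times. The middle part contributes at most $Z$ to the loop-erased length. Each outer part lies in two subcells, as does any subinterval without a splitting time. Hence, on a good cell,
\[
0\le\Lambda(\text{cell})-Z\le4\max\Lambda(\text{subcell}).
\]
By \eqref{tail}, \eqref{goodscale} and the Cauchy--Schwarz inequality,
\begin{equation}\label{defect}
\E[\Lambda(\text{cell})-Z]\le C\big(K^{-1/4}\log K+\sqrt{Kq}\big)\ell(\rho)=o(\kappa\rho).
\end{equation}

Tile time by cells, starting from $kL$. For $I$ as in the statement, $\Lambda(I)$ is at most the sum of $\Lambda(\text{cell})$ over the cells that meet $[kL-g,(k+1)L+g]$. On the other hand, $|\LE(S[I])|$ is at least the sum of $Z$ over the cells inside $[kL+g,(k+1)L-g]$. Both sums have $(1+o(1))L/\rho\to\infty$ terms. The variables $\Lambda(\text{cell})$ are i.i.d.\ with mean $\kappa\rho$ and, by \eqref{tail}, variance $O(\kappa^2\rho^2)$. Together with \eqref{defect}, this shows that both sums are within $o(\kappa L)$ of $\kappa L$ in $L^1$.
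\end{proof}

\section{Convergence from the trivial tree}\label{S:trivial}

For independent stationary walks put
\[
\lambda:=\PP\{\LE(W[0,L-g])\cap W'[0,L-g]\ne\emptyset\},\qquad a:=L/\sqrt\lambda,\qquad b:=\kappa a .
\]
By \eqref{hit}, $\lambda\le CL^2/Q$. For a matching lower bound use \eqref{switch}, with $I$ the second half of $[0,L-g]$, $I'$ the first half, and continuations of $L-g-i$ steps. Thus $a\asymp\theta$.

Before proving Theorem~\ref{T1}(i), we describe the walk on this time scale. Let $c_k$ be the first splitting time in $[kL,kL+g)$, when there is one. Call $U_k:=[c_k+1,c_{k+1}]$ the $k^{\mathrm{th}}$ {\em bead}, and call $\gamma_k:=\LE(S[U_k])$ its {\em spine}. Two beads are {\em partners} if their traces meet. A pair $k<l$ is {\em marked} if $S[U_l]$ meets $\gamma_k$.

\begin{proposition}\label{P:beads}
Fix $T>0$ and consider the indices $-1\le k\le Ta/L$.
\begin{itemize}
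\item[(i)] With probability tending to $1$, all the beads are defined, consecutive beads are not partners, and no bead has two partners. The probability that a given bead has a partner tends to $0$, uniformly in its index.
\item[(ii)] Both $\sum_k\big||\gamma_k|+1-\kappa L\big|$ and $\max_k\Lambda(U_k)$ are $o(b)$ in probability.
\item[(iii)] The points $(lL/a,kL/a)$, for $(k,l)$ marked, converge in law to a unit intensity Poisson process on $\{(t,x):0<x\le t\le T\}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:split} and \eqref{long}, the following statements hold throughout the relevant time range, except on an event of probability $O(q\theta/L+L/\theta+g/L)=o(1)$.
\begin{itemize}
\item Each of $[kL,kL+g)$ and $[kL-2g,kL-g)$ contains a splitting time.
\item No long loop has length at most $4L$.
\item No long loop has an end within $2g$ of a multiple of $L$.
\end{itemize}
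Then beads contain no long loops, and consecutive beads have disjoint traces. Part (ii) follows from Proposition~\ref{P:LLN}, because $\E\sum_k\Delta_k=o(b)$ and $1\ll\kappa L\ll b$.

Let $I_k:=[kL,(k+1)L-g]$, and call $S[I_k]$ a {\em block}. The paths $\gamma_k$ and $\LE(S[I_k])$ agree between the splitting times near the two ends of $I_k$. Their remaining vertices are visited within $2g$ of $kL$ or $(k+1)L$. It follows that, for $l\ge k+2$, beads $k$ and $l$ are partners exactly when their blocks meet, and $(k,l)$ is marked exactly when
\[
\xi_{kl}:=1\{\LE(S[I_k])\cap S[I_l]\ne\emptyset\}=1 .
\]
There are $O(\theta/L)$ blocks, separated by gaps of length $g$. By \eqref{mix} we may treat them as independent stationary paths, at a cost of $o(1)$ in total variation. A given block then meets another with probability $O(L/\theta)$, by \eqref{hit}.

Let $\chi(\omega)$ be the probability that an independent block meets the path $\omega$. Cover a block by $O(L/s)$ consecutive pieces of $s$ steps. Then $\chi(\text{block})$ is at most the sum of the values of $\chi$ on the pieces. These values are i.i.d., have mean at most $CsL/Q$ by \eqref{hit}, and are at most $(s+1)(L+1)/N$. Since $sB\le r\le L$,
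\[
\E\chi(\text{block})^2\le C\frac{L^4}{Q^2}+C\,\frac Ls\cdot\frac{sL}Q\cdot\frac{sL}N\le C\frac{L^4}{Q^2}.
\]
The expected number of triples in which one block meets two others is therefore $O(L/\theta)$. This completes (i).

Each $\xi_{kl}$ has mean $\lambda$ and is independent of the family of indicators whose indices avoid $\{k,l\}$. By the Chen--Stein bound \cite[Theorem 2]{AGG}, the total variation distance from $(\xi_{kl})$ to independent Poisson variables of mean $\lambda$ is at most a constant times
\[
(\theta/L)^3\big(\lambda^2+\E\chi(\text{block})^2\big)=O(L/\theta).
\]
The pairs with $l=k+1$ contribute total mean $O(L/\theta)$. As the grid has mesh $L/a=\sqrt\lambda$, part (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
Fix $T$. By Skorohod's representation we may suppose that the convergences in Proposition~\ref{P:beads} are almost sure, and that the first assertion of its part (i) holds for large $n$. We may also suppose that bead $-1$, which contains time $0$, has no partner. The limiting Poisson points are finite in number and all their coordinates are distinct.

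Let $e_k:=S_{c_k+1}$ be the first vertex of bead $k$. Say that a marked pair $(k,l)$ is {\em active} at time $j\le Ta$ if $S[U_l\cap[0,j]]$ meets $\gamma_k$. Each marked pair becomes active once and for all, at a time $lL+O(L)$. Since no bead has two partners, \eqref{concat} gives the following description of $Y_j$.
\begin{itemize}
\item The ancestral line of any vertex reaches some $e_k$, or the root, within $2\max_k\Lambda(U_k)+1=o(b)$ steps. In particular, that of $S_0$ reaches $e_0$ or the root.
\item If $c_{k+1}<j$ and no pair $(k,l)$ is active, then the line from $e_k$ follows $\gamma_k$ and steps to $e_{k+1}$. These spines are pairwise disjoint.
\item If $(k,l)$ is active, then the line from $e_k$ reaches $e_{l+1}$, or the root if $j\in U_l$, in $o(b)$ steps.
\end{itemize}
So the subtree spanned by the root and the $e_k$ is $o(b)$-dense in $Y_j$. In this subtree contract the boundedly many short paths of the third kind, and the path in the bead containing $j$. Distances change by $o(b)$. What remains is the chain of spines, severed at bead $k$ for each active pair $(k,l)$, with the end $e_k$ of the earlier part glued to the chain at bead $l$.

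This is the rule by which $X$ is built from the corresponding Poisson points. By Proposition~\ref{P:beads}(ii), a stretch of the chain from bead $k$ to bead $k'$ has length $b\{(k'-k)L/a+o(1)\}$, uniformly in $k,k'$. Make a piecewise linear time change that takes the re-scaled activation times to the Poisson times. It converges to the identity, and after it both $b^{-1}Y_{\lfloor at\rfloor}\to X_t$ and $b^{-1}H_{\lfloor at\rfloor}\to R_t$ uniformly on $[0,T]$.
\end{proof}

\section{The spanning tree and the stationary chain}\label{S:UST}

Let $v_0,v_1,\ldots$ be i.i.d.\ uniform vertices, independent of $\cT$, and let $A_k$ be the subtree spanned by $v_0,\ldots,v_k$. By Wilson's algorithm \cite{Wil}, given $A_k$, the path in $\cT$ from any vertex to $A_k$ is the loop-erasure of a walk stopped on hitting $A_k$. For a nonempty set $A$ of vertices, with hitting time $T_A$, put
\[
u_A(x):=\E_xT_A,\qquad M(A):=\max_xu_A(x),\qquad h(A):=N^{-1}\sum_xu_A(x).
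\]

\subsection{Finitely many points}

\begin{proposition}\label{P:fdd}
For each $k$, the distances among $v_0,\ldots,v_k$ in $b^{-1}\cT$ converge jointly in law to those among $k+1$ points sampled from the mass measure of the CRT. Moreover, $M(A_1)/\theta$ is tight.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Join every vertex to a new vertex $\partial$, with conductances that make the lazy walk jump to $\partial$ with probability $\eps/a$ at each step. Let $F$ be the restriction to $G$ of the weighted spanning tree of this network. By the monotonicity of spanning tree measures under passage to a connected subnetwork \cite[Chapter 10]{LP}, we can arrange that $F\subseteq\cT$, independently of the $v_i$.

Generate the branches from $v_0,\ldots,v_k$ by Wilson's algorithm rooted at $\partial$. For the $i^{\mathrm{th}}$ walk use $S$ on the interval $[2iTa,(2i+1)Ta]$, with an independent killing time. By \eqref{mix}, these segments are independent and stationary up to $o(1)$ in total variation. The chance that some segment ends before its killing time is at most $(k+1)e^{-\eps T}+o(1)$.

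Apply Proposition~\ref{P:beads}, with a time horizon that covers all the segments. With probability tending to $1$, the beads containing starting or killing times have no partners. When a walk runs through any other bead $l$, the spine $\gamma_l$ is appended to the current branch, unless there is a marked pair $(m,l)$ with $\gamma_m$ still present. Note that $\gamma_m$ is either wholly present or wholly absent, because $l$ is its only partner. If $\gamma_m$ lies in the current branch, then everything between beads $m$ and $l$ is erased. If it lies in an earlier branch, then the walk stops there. In either case the remnants of these two beads have length $o(b)$ and are never met again.

In the limit, therefore, the algorithm is driven by the Poisson process, and the length of the current branch is a Rayleigh process from $0$. If the earlier branches have total length $z$, then the branch is stopped independently at rate $\eps+z$. It is attached to $\partial$ with probability $\eps/(\eps+z)$, and otherwise to a uniform point of the earlier branches. By \cite[Proposition 8.1(ii)]{EPW}, $\PP\{R_t>x\}=e^{-x^2/2}1\{t>x\}$. So, after letting $T\to\infty$, the finished branch is longer than $x$ with probability
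\[
\exp\big(-(\eps+z)x-x^2/2\big).
\]
As $\eps\downarrow0$ this becomes Aldous's line-breaking construction \cite{Ald1,Ald3} of the subtree of the CRT spanned by the root and $k+1$ sampled points. In particular, the $v_i$ lie in one component of $F$ with limiting probability tending to $1$. Their distances in $F$ and in $\cT$ then agree, which proves the first claim.

For the second, use one more segment as an independent test walk. In the limit, it meets a previously built path of length $z$ through a marked pair with probability $1-e^{-Tz}$. Hence $T_{A_1}/a$ is tight for an independent stationary walk. So for large $T$, with probability close to $1$, the set $A_1$ is such that a stationary walk avoids it for $Ta$ steps with probability at most $1/4$. By \eqref{mix}, a walk from any vertex then avoids it for $Ta+g$ steps with probability at most $1/2$. This gives $M(A_1)\le2(Ta+g)$.
\end{proof}

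\subsection{The rest of the tree}

The next lemma holds on every finite transitive graph.

\begin{lemma}\label{L:step}
Let $t$ be an integer with $1\le t\le\theta$, and suppose that $M(A)\ge8t$. Let $\gamma$ be the loop-erasure of a stationary walk stopped on hitting $A$. Then, for an absolute constant $c>0$,
\[
h(A)\ge\frac{t^3}{2Q}\qquad\text{and}\qquad \E h(A\cup\gamma)\le\big(1-c(t/\theta)^{10}\big)h(A).
\]
\end{lemma}

\begin{proof}
Write $M=M(A)$ and $\mathcal D:=\{x:u_A(x)\ge M/4\}$. Let $\sigma\le T_A$ be the first time that the walk is outside $\mathcal D$. Until $T_A$, the process $u_A(S_i)+i$ is a martingale. Starting it at a maximizer $x$ of $u_A$ and stopping at $\sigma\wedge2t$ gives
\[
M\le M\,\PP_x\{\sigma>2t\}+M/4+2t .
\]
Thus $\PP_x\{\sigma>2t\}\ge1/2$. Since $e^{-z}\le z^{-2}$, we have $Np_t\le1+Q/t^2\le2Q/t^2$. By the Markov property at time $t$, the probability $y$ that a stationary walk has $\sigma>t$ satisfies $y\ge t^2/(4Q)$. In particular, $h(A)\ge My/4\ge t^3/(2Q)$.

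Let $W$ generate $\gamma$, and let $W'$ be an independent stationary walk. Let $J'$ count the favorable pairs $(i,j)\in[0,t]^2$ for which $W[0,i]$ and $W'[0,j]$ lie in $\mathcal D$, where the continuations run until they hit $A$. Then
\[
\E J'\ge\frac12\sum_z\Big(\sum_{i\le t}\PP\{W_i=z,\ \sigma>i\}\Big)^2\ge\frac{(t+1)^2y^2}{2N}.
\]
Lemma~\ref{L:int}(i) gives $\E J'^2\le20Q(t+1)^2/N^2$. Hence
\[
\PP\{J'>0\}\ge\frac{t^2y^4}{80Q}\ge c(t/\theta)^{10}.
\]

If $J'>0$, then $W'$ visits $\gamma\cap\mathcal D$ before $A$, because the vertex $\eta_{\alpha'}$ belongs to $W[0,i]\subseteq\mathcal D$. At the first such visit, the expected remaining time to reach $A$ is at least $M/4$. Conditioning on $\gamma$ and using the strong Markov property of $W'$, we get
\[
h(A)-\E h(A\cup\gamma)\ge(M/4)\,\PP\{J'>0\}.
\]
Finally, $M\ge h(A)$.
\end{proof}

\begin{proposition}\label{P:tight}
For every $\delta>0$,
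\[
\lim_{k\to\infty}\limsup_{n\to\infty}\PP\Big\{\max_vd_\cT(v,A_k)>\delta b\Big\}=0 .
\]
\end{proposition}

\begin{proof}
Put $j_*:=\lceil\log_2\theta\rceil$, $t_j:=\lceil2^{-j}\theta\rceil$ and $k_j:=2^{11j}$. Since $M(A_k)$ is nonincreasing in $k$, iterating Lemma~\ref{L:step} and using Markov's inequality gives, for $1\le j\le j_*$ and $z>0$,
\begin{equation}\label{easy}
\PP\{M(A_1)\le z\theta,\ M(A_{k_j})\ge8t_j\}\le z\theta\,\frac{2Q}{t_j^3}\,e^{-c(k_j-1)2^{-10j}}\le2z8^je^{-c2^{j-1}} .
\end{equation}

Suppose that $M(A_{k_j})<8t_j$, and let $m:=12(j+1)$. A walk from any vertex hits $A_{k_j}$ within $16mt_j$ steps, except with probability $2^{-m}$. By \eqref{tail} and subadditivity, the branch from that vertex then has length at most $64m^2\ell(t_j)$, except with total probability $2^{1-m}$. For $j<j_*$ apply this to the $v_i$ with $k_j<i\le k_{j+1}$. For $j=j_*$ apply it to all $N\le\theta^2\le k_{j_*+1}$ vertices. At level $j$ the union bound costs at most $2^{-j}$.

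Sum these errors and \eqref{easy} over $j\ge j_0$, and use the tightness of $M(A_1)/\theta$. Outside an event whose probability vanishes as $n\to\infty$ and then $j_0\to\infty$,
\[
\max_vd_\cT(v,A_{k_{j_0}})\le C\sum_{j=j_0}^{j_*}j^2\ell(t_j).
\]
Now $\ell(t)\le\min\{t,\kappa(t+\rho)\}\le\kappa t+\min\{t,\kappa\rho\}$ and $t_j\le2^{1-j}\theta$. So the right side is at most
\[
C\kappa\theta\Big(j_0^22^{-j_0}+\frac\rho\theta\log^3\frac\theta{\kappa\rho}\Big).
\]
The second term in parentheses tends to $0$, because $\kappa\ge1/(8B)$ and $\rho/\theta=o(B^{-1/6})$. As $b\asymp\kappa\theta$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
The mass measure of the CRT has full support. By Proposition~\ref{P:fdd}, for fixed $k$ and large $k'$, every point of $A_k$ is therefore within $\delta b$ of $\{v_0,\ldots,v_{k'}\}$ with limiting probability close to $1$. By Proposition~\ref{P:tight}, for large $k$ this sample is a $2\delta b$-net for the vertices of $\cT$, again with limiting probability close to $1$.

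Partition the vertices according to the nearest point of the net, and apply the law of large numbers to the $k'+1$ parts. We find that a still larger sample of fixed size, with its empirical measure, approximates $b^{-1}\cT$ in Gromov--Hausdorff--Prokhorov distance, in probability and uniformly for large $n$. The same approximation holds for the CRT. The sampled spaces converge by Proposition~\ref{P:fdd}, and (ii) follows.
\end{proof}

This proof also applies with $v_0$ as root. The CRT is invariant under re-rooting at a sampled point, and so $b^{-1}\bar Y_0$ converges to the CRT in $\mathbf T^{\mathrm{root}}$.

\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
Let $Y^T_j$ be the last-exit tree of $S[-\lfloor Ta\rfloor,j]$. It is a rooted subtree of $\bar Y_j$. By part (i), $(b^{-1}Y^T_{\lfloor at\rfloor})_{t\ge0}$ converges to $(X_{T+t})_{t\ge0}$. As $T\to\infty$, the latter process converges to the stationary one, by the coupling in \cite[Lemma 5.1]{EPW}. The parent of a vertex changes only when the vertex is visited, so the Hausdorff distance $d_{\mathrm H}(\bar Y_j,Y_j^T)$ is nonincreasing in $j$. It therefore suffices to show, for each $\delta>0$, that
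\begin{equation}\label{close}
\lim_{T\to\infty}\limsup_{n\to\infty}\PP\{d_{\mathrm H}(\bar Y_0,Y_0^T)>2\delta b\}=0 .
\end{equation}

For a rooted compact $\R$-tree, let $\Psi$ be the total length of the set of points that have a descendant at distance at least $\delta$. This functional is finite and continuous \cite[Lemma 7.3]{EPW}. Put $\psi:=\Psi(b^{-1}\bar Y_0)$ and $\psi_T:=\Psi(b^{-1}Y_0^T)$. Then $\psi\ge\psi_T$, and $\psi\ge\psi_T+\delta$ on the event in \eqref{close}. As $n\to\infty$ and then $T\to\infty$, both variables converge in law to $\Psi(\mathrm{CRT})$. Hence $\E[\arctan\psi-\arctan\psi_T]\to0$. Since $\psi$ is tight, \eqref{close} follows.
\end{proof}

\section{Graphs of bounded degree}\label{S:bounded}

We now prove Theorem~\ref{T2}. Theorem~\ref{T1} shows that (b) implies (c), and (d) is contained in (c). Constants in this section may depend on the bound for the degrees.

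\subsection{Proof that (a) implies (b)}

Let $V(r)$ be the number of vertices in a ball of radius $r$, and let $D$ be the diameter of $G$. We use the sharp growth theorem of Tessera and Tointon \cite{TT} (see also \cite{TT2}) in the following form. There are $\eps_0,C>0$ such that, in any connected locally finite vertex-transitive graph, $V(r)\le\eps_0r^4$ implies $V(r')\le C(r'/r)^3V(r)$ for all $r'\ge r$. Taking $r'=D$ gives
\begin{equation}\label{growth}
V(r)\ge c\min\{r^4,\ N(r/D)^3\},\qquad1\le r\le D .
\end{equation}

Apply this with $r=\lfloor D/4\rfloor$. Either $D^4\le CN$, or balls of that radius contain a positive fraction of the vertices. In the second case the distance from $o$ has variance at least $cD^2$ and Dirichlet form at most $1$, so $\tau\ge cD^2$. In both cases
\begin{equation}\label{D}
D^4\le C(N+\tau^2).
\end{equation}

For $u\le\tau$, let $\Pi$ be the orthogonal projection onto the eigenspaces with $\tau_j\ge u$, and write $N\nu$ for its rank. By transitivity the vectors $F(x):=\Pi\delta_x$ satisfy $\|F(x)\|^2=\nu$ and
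\[
\sum_yP(x,y)\|F(x)-F(y)\|^2=2\big((I-P)\Pi\big)(x,x)\le2\nu/u .
\]
So $\|F(x)-F(y)\|^2\le4d\nu/u$ for neighbors $x,y$. Consequently $\Pi(o,y)\ge\nu/2$ on the ball about $o$ of radius $r=\lfloor\sqrt{u/(4d)}\rfloor$. Since $\sum_y\Pi(o,y)=0$, we have $r<D$, and in particular $\tau\le4dD^2$. Since $\sum_y\Pi(o,y)^2=\nu$, we have $\nu\le4/V(r)$. By \eqref{growth},
\[
u^2\,\#\{j:\tau_j\ge u\}\le C(N+u^{1/2}D^3),
\]
a bound which is trivial when $r=0$. Summing over dyadic $u$ and using \eqref{D}, we obtain
\[
\sum_{j:\ \tau_j>v}\tau_j^2\le C\big(N\log(2+\tau/v)+\tau^2\big),\qquad v>0 .
\]

For $v=\eps\sqrt N/B^2$ we have $\tau/v\le B^{5/2}/\eps$. Along a subsequence with $B\to\infty$, the last bound is thus $o(Q)$ by (a). Along a subsequence with $B$ bounded, (a) says that $\tau=o(\sqrt N)$, and the sum is eventually empty. This proves \eqref{L}. \qed

\subsection{Proof that (d) implies (a)}

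The sequences $a,b$ are now those of (d). Clearly $a\to\infty$. We first show that $p_t$ varies only by a bounded factor over times of order $a$, and then deduce that the walk has mixed by such times.

\medskip\noindent{\em Step 1 (Early jumps are rare)}\quad
Fix $t\in(0,1]$ and put $m:=\lfloor ta\rfloor$. Let $E$ be the event that $|H_j-jb/a|<tb/10$ for all $j\le8m$. The Rayleigh process jumps before time $8t$ with probability at most $32t^2$, so $\limsup\PP(E^c)\le32t^2$.

Take independent walks $W,W'$ from $o$. Use the switching argument with $I=I'=[m,2m]$ and continuations of $3m-i$ steps, with one change: $\alpha$ and $\alpha'$ are now the least visited indices among those that are at least $\min\{tb/2,|\eta|\}$. The symmetry is unaffected, so \eqref{switch} still holds.

Suppose that $W$ satisfies $E$. Then $|\LE(W[0,l])|>tb/2$ for $m\le l\le3m$, and so the continuation of $W$ visits no index of $\eta$ below $tb/2$. A favorable pair therefore implies that $W'[0,4m]$ meets $\LE(W[0,3m])$ at an index of at least $tb/2$.

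Loop-erasure of a fixed number of steps is reversible in law (compare \cite[Section 7.2]{Law}). Indeed, the probability that $l$ steps from $\eta_0$ have loop-erasure $\eta$ is the coefficient of $z^l$ in
\[
\det\big[(I-zP)^{-1}(x,y)\big]_{x,y\in\eta}\ \prod_izP(\eta_i,\eta_{i+1}),
\]
which is unchanged when $\eta$ is reversed. So the meeting just described has the same probability as the event that $S[3m,7m]$ meets $\LE(S[0,3m])$ at least $tb/2$ steps from its final vertex. On that event $H$ falls to $H_{3m}-tb/2$ or lower during $[3m,7m]$, which violates $E$. Hence $(m+1)^2p_{4m}/(16\beta_m)\le2\PP(E^c)$, and for large $n$
\begin{equation}\label{step1}
a^2p_{4m}\le C\beta_m,
\end{equation}
with $C$ independent of $t$. Since $p_{4m}\ge1/N$ and $\beta_m\le((m+1)^2+Q)/N$, a small choice of $t$ gives $a=O(\theta)$.

\medskip\noindent{\em Step 2 (Later jumps occur)}\quad
With positive probability the first jump of $R$ occurs at a time in $(3,4)$ and lands in $(0,1)$. If $H$ falls to the value $k$ at time $j$, then $S_j=S_i$ for some $i<j$ with $H_i=k$. So (d) implies that $S[0,2a]$ meets $S[3a,4a]$ with probability bounded away from $0$. Lemma~\ref{L:int}(ii), applied to the past and future from time $\lfloor2a\rfloor$, yields $\beta_{\lceil2a\rceil}\le Ca^2p_{\lfloor a\rfloor}$. Combine this with \eqref{step1} and let $t\downarrow0$ slowly. We obtain integers $1\le u=o(a)$ with
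\begin{equation}\label{flat}
p_u\le Cp_{\lfloor a\rfloor}.
\end{equation}

\medskip\noindent{\em Step 3 (The walk has mixed)}\quad
Let $k:=\lfloor a/2\rfloor$ and consider the unit vectors $F(x):=P^k\delta_x/\sqrt{p_{2k}}$. Their inner products are $P^{2k}(x,y)/p_{2k}$. Use the pseudometric $\|F(x)-F(y)\|$ on the vertices. Since $\mu^k(1-\mu^i)\le i/k$ for $\mu\in[0,1]$, \eqref{flat} gives
\[
\E\|F(S_i)-F(S_0)\|^2=2\,\frac{p_{2k}-p_{2k+i}}{p_{2k}}\le\frac{2i}k\,\frac{p_k}{p_{2k}}\le\frac{Ci}a .
\]
Take $i=1$ and $i=u$. As the degrees are bounded, there is $\delta\to0$ such that neighbors are within distance $\delta$, and $S_u$ is within $\delta$ of $S_0$ with probability at least $1/2$. Each ball of radius $\delta$ thus has at least $1/(2p_u)$ vertices. A ball of radius $1$ has at most $2/p_{2k}$ vertices, since the inner product with its center is at least $1/2$ on it.

If the diameter in this pseudometric did not tend to $0$, then along a subsequence a path from $o$ would supply unboundedly many disjoint $\delta$-balls inside the unit ball about $o$. This contradicts \eqref{flat}. Hence $P^{2k}(x,y)=(1+o(1))p_{2k}$ uniformly, and summing over $y$ gives $Np_{2k}\to1$. Thus $(1-1/\tau)^{2k}\to0$, so $\tau=o(a)=o(\theta)$. \qed

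\section{A counterexample with unbounded degree}\label{S:example}

It is natural to ask whether $\tau=o(\theta)$ can replace \eqref{L} in Theorem~\ref{T1} for all transitive graphs. It cannot.

\begin{proposition}
Let $G$ be the Cartesian product of the complete graphs $K_n$ and $K_m$, where $m\to\infty$ and $m=o(\log n)$. Then $\tau=o(\theta)$, but there are no sequences $a\asymp\theta$ and $b$ for which $(b^{-1}Y_{\lfloor at\rfloor})_{t\ge0}$ converges to $X$.
\end{proposition}

\begin{proof}
Here $d=n+m-2$. The value $\tau=2d/m$ has multiplicity $m-1$, and the remaining $\tau_j$ are bounded. Hence $\theta\asymp n/\sqrt m$ and $\tau=o(\theta)$. Suppose that convergence holds with $a\asymp\theta$.

With probability tending to $1$, the walk spends its first $n^{3/4}=o(a)$ steps in one copy of $K_n$ and makes at least $n^{3/4}/3$ moves there. Let $y:=\lfloor\frac13\sqrt{n\log n}\rfloor$. These moves contain at least $n^{1/5}$ disjoint runs of $y$ moves. Each run is self-avoiding, independently, with probability at least $e^{-y^2/n}\ge n^{-1/9}$. So the height of $Y$ reaches $y$ within $o(a)$ steps, with probability tending to $1$. Since $X$ starts continuously from the trivial tree, $y=o(b)$.

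On the other hand, by time $a$ the walk has made an expected number $O(\sqrt m)$ of sojourns in copies of $K_n$. Given the durations, the last-exit tree of each sojourn is distributed as a rooted subtree of a uniform spanning tree of $K_n$. Its mean height is therefore $O(\sqrt n)$ \cite{RS}. An ancestral line of $Y_{\lfloor a\rfloor}$ passes through sojourns in increasing order, and within each it follows a line of that sojourn's tree. So the mean height of $Y_{\lfloor a\rfloor}$ is $O(\sqrt{nm})=o(b)$. This is impossible, because $X_1$ is not trivial.
\end{proof}

\end{document}
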